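# Condensation of rotating trapped Bose gases at arbitrary field, with and without interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped Bose gas can be set in rotation by a rotating frame or by a synthetic magnetic field $B$. Numerical sums for the ideal gas indicate that both suppress Bose-Einstein condensation (BEC), the frame much more strongly. We prove this ordering for every particle number $N$, and show that the diamagnetism grows strictly on cooling. We then include mean-field interactions. We control the condensate at finite $N$ with constants independent of $B$, although the one-particle gap closes like $1/B$. We also determine the limiting condensate fraction when the Landau level spacing is comparable to the temperature. Below an explicit coupling, the BEC temperature decreases strictly with rotation and with field. It never vanishes in a synthetic field, and falls like $(N/B)^{1/2}$ with an explicit coefficient in the lowest-Landau-level regime.

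## 1. Introduction

Neutral atoms acquire an effective vector potential when their trap rotates [1] or when they are dressed by light [2]. The two methods give Hamiltonians of the same form, but only the first weakens the confinement. It is natural to ask how each affects the BEC temperature $T_C$.

Most work on this question uses the semi-classical approximation (SCA) [3-5]. It predicts that $T_C$ falls in the rotating frame and is unchanged by a synthetic field. Li and Gu [6] summed the discrete ideal-gas spectrum numerically, mainly for $N=1000$. They found that $T_C$ also falls in a synthetic field, more slowly, and that the diamagnetism is stronger at low temperature. They suggested that $T_C$ might reach zero near $B=18$ in trap units.

For interacting trapped gases, BEC at positive temperature has been proved without a field in the Gross-Pitaevskii limit [7] and in a semi-classical mean-field limit [8]. For rotating dilute gases it has been proved in the ground state [9]. These results do not reach fields with $B$ comparable to $T$, which are the fields needed to change $T_C$ at large $N$.

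Here we treat such fields by comparing spectra and canonical Gibbs states. Section 2 recalls the SCA and its difficulties. Section 3 proves the results, first for ideal and then for interacting gases. Section 4 concludes.

## 2. The semi-classical approximation results

We set $\hbar$, $k_B$, the mass and the axial trap frequency equal to one. We write $\beta=1/T$ and $r^2=x_1^2+x_2^2$. The angular momentum about the axis is $L$, and the transverse trap frequency is $\sigma$.

### 2.1 Trapped Bose gases in the rotating frame

At rotation frequency $\Omega<\sigma$, the one-particle Hamiltonian is

$$h=\tfrac12(-i\nabla-\mathbf A)^2+V,\qquad \mathbf A=B(-x_2,x_1,0),\qquad V=\tfrac12(\alpha^2r^2+x_3^2),\tag{1}$$

with $B=\Omega$ and $\alpha^2=\sigma^2-\Omega^2$. Its three oscillator frequencies are $1$ and

$$\omega_\pm=\sqrt{\alpha^2+B^2}\pm B .$$

The SCA depends only on their product $\alpha^2$, and gives $T_C=(\alpha^2N/\zeta(3))^{1/3}$.

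### 2.2 Trapped Bose gases in a synthetic magnetic field

The Hamiltonian is again (1), now with $\alpha=\sigma$ and any Larmor frequency $B\ge0$. The SCA value of $T_C$ therefore does not depend on $B$. In both settings we define the magnetization by $M=-\partial F/\partial B$ at fixed $\alpha$, where $F$ is the free energy. The SCA gives $M=-NB/\sqrt{\alpha^2+B^2}$ at every temperature [5].

### 2.3 Problem with the semi-classical approximation

The SCA requires all three frequencies to be small compared with $T$. At strong field $\omega_+\simeq2B$ violates this condition. At the same time $\omega_-\simeq\alpha^2/2B$ becomes small, so any fixed truncation of the spectrum eventually fails.

The small gap is also the main obstacle for interacting gases. Emptying the condensate costs an energy of order $N\omega_-$ only. The many-body problem must be controlled to better than this accuracy.

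## 3. Rigorous results: the spectral-comparison approach

We work in the canonical ensemble, and first collect the facts needed about ideal bosons. Let the one-particle levels be $0=\varepsilon_0<\varepsilon_1\le\cdots$, with occupations $n_i$. Put $p_j=\sum_ie^{-j\beta\varepsilon_i}$. The partition functions are given by

$$\sum_nZ_ns^n=\exp\sum_{j\ge1}p_js^j/j .\tag{2}$$

Set $Z_n=0$ for $n<0$ and $q_j=Z_{N-j}/Z_N$. Removing particles from a configuration shows that, for $i\ne l$,

$$\Pr(n_i\ge j,\ n_l\ge j')=e^{-\beta(j\varepsilon_i+j'\varepsilon_l)}q_{j+j'} .\tag{3}$$

In particular $\Pr(n_0\ge j)=q_j$, the one-particle density matrix is $\sum_jq_je^{-j\beta\varepsilon}$, and $N=\sum_jp_jq_j$.

The sequence $Z_n$ is a convolution of geometric sequences, one of them constant. It is therefore nondecreasing and log-concave; see Sütő [10]. It follows that $q_j\le1$, that $q_j$ is nondecreasing in $N$, and that $q_{j+j'}\le q_jq_{j'}$. Summing (3) and its one-mode version gives, for $l\ge1$ and $i\ne l$,

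$$\langle n_in_l\rangle\le\langle n_i\rangle\langle n_l\rangle,\qquad
\langle n_l\rangle\le\frac1{e^{\beta\varepsilon_l}-1}\le\frac T{\varepsilon_l},\qquad
\langle n_l^2\rangle\le\langle n_l\rangle\Big(1+\frac{2T}{\varepsilon_l}\Big).\tag{4}$$

The covariance matrix $C_{il}$ of the occupations thus has nonpositive off-diagonal entries. Its rows sum to zero because $N$ is fixed. For bounded real $c_i$ with $c_0=0$, we obtain

$$\operatorname{Var}\sum_ic_in_i=\tfrac12\sum_{i\ne l}|C_{il}|(c_i-c_l)^2\le2\sum_{i\ge1}c_i^2\langle n_i\rangle\Big(1+\frac{2T}{\varepsilon_i}\Big).\tag{5}$$

Finally, let $N_c(T)=\sum_{i\ge1}(e^{\beta\varepsilon_i}-1)^{-1}=\sum_j(p_j-1)$ be the saturated number of excited particles. For an oscillator with three frequencies $\omega$,

$$p_j=\prod_\omega\Big[1+\frac1{e^{j\beta\omega}-1}\Big].$$

Expand the product. Bound the sum over $j$ of each single factor by its first term plus an integral, and use $e^y-1\ge y$ in the other terms. This gives

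$$N_c\le\sum_\omega\frac T\omega\Big[1+\ln\Big(1+\frac T\omega\Big)\Big]+\zeta(2)\sum_{\text{pairs}}\frac{T^2}{\omega\omega'}+\zeta(3)\frac{T^3}{\prod\omega}.\tag{6}$$

### 3.1 Trapped ideal Bose gases

As in [6], define $T_C$ at finite $N$ by $N_c(T_C)=N$.

**Theorem 1.** *For the ideal gas with Hamiltonian (1), and every $N\ge1$ and $T>0$, the following hold.*

*(a) $T_C$ and all probabilities $\Pr(n_0\ge j)$, $1\le j\le N$, decrease strictly with $B$ and increase strictly with $\alpha$. Hence, for $0<B=\Omega<\sigma$, they are largest at rest, smaller in the synthetic field, and smallest in the rotating frame.*

*(b) $T_C>0$ at every field. As $B\to\infty$, $T_C\sim t_N\alpha^2/2B$, where $t_N$ solves $\sum_{m\ge1}(e^{m/t_N}-1)^{-1}=N$.*

*(c) For $B>0$, $-M/N$ decreases strictly with $T$, from $B/\sqrt{\alpha^2+B^2}$ to $0$.*

*Proof.* (a) Write $\omega_\pm=\alpha e^{\pm\theta}$ with $\sinh\theta=B/\alpha$, and let $\chi(y)=y/(e^y-1)$. Since $\chi$ is decreasing,

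$$\partial_\theta\ln p_j=\chi(j\beta\omega_-)-\chi(j\beta\omega_+)>0\qquad(B>0).$$

Lowering $\alpha$ at fixed $B$ lowers both $\omega_\pm$, so it also raises every $p_j$. Either change raises $N_c$ and lowers $T_C$.

For any parameter, (2) gives

$$\partial\ln Z_n=\sum_{j=1}^n\frac{\partial p_j}{j}\,\frac{Z_{n-j}}{Z_n}.\tag{7}$$

If all $\partial p_j>0$, the right side increases strictly with $n$. Then $\partial\ln q_j=\partial\ln Z_{N-j}-\partial\ln Z_N<0$.

(b) Positivity follows from (6). The levels $m\omega_-$ alone give $T_C\le t_N\omega_-$, which tends to zero. When $T\to0$ with $T/\omega_-$ bounded, the contribution of all other levels to $N_c$ vanishes. Hence $T_C/\omega_-\to t_N$.

(c) We have $F=N(\sqrt{\alpha^2+B^2}+\frac12)-T\ln Z_N$. By (7),

$$-\frac MN=\sum_{j=1}^N\pi_j\,\mathsf m(j\beta),\qquad \pi_j=\frac{p_jq_j}N,\qquad
\mathsf m(t)=\frac{\omega_+\coth(t\omega_+/2)-\omega_-\coth(t\omega_-/2)}{\omega_++\omega_-}.$$

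Here $\pi$ is a probability distribution, that of the length of the exchange cycle containing a given particle. Since $y/\sinh y$ decreases, $\mathsf m$ increases strictly from $0$ to $B/\sqrt{\alpha^2+B^2}$. Moreover,

$$\partial_\beta\ln\pi_j=-T\sum_\omega\chi(j\beta\omega)+\partial_\beta\ln Z_{N-j}-\partial_\beta\ln Z_N .$$

The first term increases with $j$. So does the second, by (7), because all $\partial_\beta p_j<0$. Two increasing functions of $j$ have nonnegative covariance, so

$$\partial_\beta(-M/N)=\sum_j\pi_j\,j\,\mathsf m'(j\beta)+\operatorname{Cov}_\pi\big(\mathsf m(j\beta),\partial_\beta\ln\pi_j\big)>0 .$$

The limits follow from $\mathsf m(\beta)\le-M/N\le\mathsf m(N\beta)$. ∎

The zero of $T_C$ suggested in [6] therefore does not exist. For $N=1000$, $\sigma=1$ and $B=18$, the right side of (6) is below $910$ at $T=2.5$, so $T_C>2.5$. The constant $t_N\sim N/\ln N$ is the familiar one for a one-dimensional trap [11].

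### 3.2 Trapped interacting Bose gases at arbitrary field

Consider

$$H=\sum_{i=1}^Nh_i+\frac1N\sum_{i<l}w(\mathbf x_i-\mathbf x_l),\qquad w(\mathbf x)=\int e^{i\mathbf k\cdot\mathbf x}d\nu(\mathbf k).\tag{8}$$

Here $\nu$ is a finite, positive, even, axially symmetric measure with finite second moments. A repulsive Gaussian is an example. Put $\kappa=\|\operatorname{Hess}w(0)\|$. Then $\|\operatorname{Hess}w\|\le\kappa$ everywhere, and $\int k^2d\nu\le3\kappa$.

In this subsection $V$ may be any even, axially symmetric $C^2$ trap with $\operatorname{Hess}V\ge\lambda>\kappa$. For the trap in (1), $\lambda=\min(\alpha^2,1)$. Define

$$a=\sqrt{\lambda-\kappa},\qquad\omega_a=\sqrt{a^2+B^2},\qquad\Delta=\omega_a-B,$$

so that $a^2/2\omega_a\le\Delta\le a$. Let $\Gamma$ be the canonical Gibbs state of $H$. The condensate number $N_0$ is the largest eigenvalue of its one-particle density matrix $\gamma$.

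**Theorem 2.** *Let $N$, $T>0$ and $B\ge0$ be arbitrary. There is an even, axially symmetric probability density $\rho$ that is the normalized density of the ideal canonical state $\Gamma_0$ in the potential $U=V+w*\rho$. The relative entropy satisfies*

$$S(\Gamma|\Gamma_0)\le S_*:=9\beta w(0)+336\,\kappa/a^2 .\tag{9}$$

*With $\eta=(S_*+1)(1+4T/\Delta)/N$,*

$$\big|N_0-\langle n_0\rangle_{\Gamma_0}\big|\le3N\sqrt\eta ,\tag{10}$$

*and every other eigenvalue of $\gamma$ is at most $N\eta/2$. In particular,*

$$N_0/N\ge1-N_c^{(a)}(T)/N-3\sqrt\eta ,\tag{11}$$

*where $N_c^{(a)}$ refers to an oscillator with frequencies $\omega_a+B$, $\Delta$ and $a$.*

The bound (9) does not contain $B$. Suppose that $w(0)/T$ and $\kappa/a^2$ are bounded and that $N_c^{(a)}\le N$. The levels $m\Delta$ alone then force $T/\Delta=O(N/\ln N)$. The error in (11) thus tends to zero as $N\to\infty$, uniformly over all fields.

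We need two lemmas. Call a potential *$a$-convex* if it is $C^2$, axially symmetric and has Hessian at least $a^2$. Let $h_U$ be (1) with $V$ replaced by such a potential $U$. Denote its ground state energy by $E_0$, and put $\varepsilon=h_U-E_0$. Choose eigenfunctions $\psi_i$ of definite angular momentum $m_i$, and write $\langle\cdot\rangle_i$ for expectations in $\psi_i$.

**Lemma 1.** *Let $U$ be $a$-convex.*

*(i) In the sector $L=m$, the ordered eigenvalues of $\varepsilon$ are at least the ordered numbers $na+(2l+|m|)\omega_a-mB$, with $n,l\ge0$. Thus $m_0=0$, $\varepsilon_1\ge\Delta$, and the second level of every sector is at least $a$.*

*(ii) If $U$ is even, then $\langle r^2\rangle_i\le4(\varepsilon_i+\Delta)/a^2$ and $\langle|\mathbf x|^2\rangle_i\le8(\varepsilon_i+a)/a^2$.*

*(iii) Let $f$ be real and axially symmetric, with $|f|\le1$, $|\nabla f|\le k$ and $\|\operatorname{Hess}f\|\le k^2$. Then $|\langle f\rangle_i-\langle f\rangle_0|\le4k\sqrt{\varepsilon_i}/a$.*

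*Proof.* (i) Write $h_U=K-BL$ with $K=-\frac12\nabla^2+U+\frac12B^2r^2$. Let $\psi_0>0$ be the ground state of $K$, with energy $E_K$.

The potential of $K$ is a convex function plus the harmonic potential with frequencies $\omega_a,\omega_a,a$. By the argument of Brascamp and Lieb [12], $\psi_0^2$ equals $e^{-\omega_ar^2-ax_3^2}$ times a log-concave function. Indeed, after division by the harmonic ground state, each factor of the Trotter product preserves log-concavity, by Prékopa's theorem.

Caffarelli's theorem [13] states that the optimal transport map from a Gaussian probability measure to a log-concave reweighting of it is 1-Lipschitz. Let $\mathcal T$ be this map onto $\psi_0^2$. By uniqueness it commutes with rotations about the axis.

The map $f\mapsto f\circ\mathcal T$ is an isometry from $L^2(\psi_0^2)$ into the Gaussian $L^2$ space, and it preserves each sector. It does not increase the weighted integral of $\frac12|\nabla f|^2$, which is the quadratic form of $K-E_K$ on $f\psi_0$. By the min-max principle, the levels of $K-E_K$ in sector $m$ are at least $na+(2l+|m|)\omega_a$. This is Milman's contraction argument [14], applied sector by sector.

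Now subtract $mB$. Since $\omega_a>B$, the state $\psi_0$ is also the ground state of $h_U$, and (i) follows.

For later use, the Brascamp-Lieb variance inequality [12] for the measure $\psi_0^2$ gives

$$\langle r^2\rangle_0\le1/\omega_a,\qquad\operatorname{Var}_{\psi_0}f\le\sup|\nabla f|^2/2a .\tag{12}$$

(ii) The potential $U-a^2r^2/4$ is $(a/\sqrt2)$-convex. By (12), its ground state has $\langle r^2\rangle\le\sqrt2/\omega_a\le4\Delta/a^2$. Using this state as a trial state for $h_U$ shows that $h_U-a^2r^2/4\ge E_0-\Delta$. Taking the expectation in $\psi_i$ gives the first bound.

The same argument with $U-a^2x_3^2/4$, whose ground state is even, gives $\langle x_3^2\rangle_i\le4(\varepsilon_i+a)/a^2$. Add the two bounds.

(iii) For $|s|\le a^2/2k^2$, the potential $U+sf$ is $(a/\sqrt2)$-convex. Let $E(s)$ be its ground state energy. The function $f$ couples the ground state only to the sector $m=0$, whose gap is at least $a/\sqrt2$. Second-order perturbation theory and (12) give $E''(s)\ge-2k^2/a^2$ on this whole interval. Hence

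$$E_0+s\langle f\rangle_0-s^2k^2/a^2\le E(s)\le E_0+\varepsilon_i+s\langle f\rangle_i .$$

If $k\sqrt{\varepsilon_i}/a\le\frac12$, take $s=\pm a\sqrt{\varepsilon_i}/k$. Otherwise the claim follows from $|f|\le1$. ∎

The next lemma shows that the closing gap does not enhance density fluctuations.

**Lemma 2.** *For the ideal canonical gas in an even $a$-convex potential, and $f=\cos(\mathbf k\cdot\mathbf x)$ or $\sin(\mathbf k\cdot\mathbf x)$,*

$$\operatorname{Var}\sum_{i=1}^Nf(\mathbf x_i)\le N\,(9+112\,Tk^2/a^2).$$

*Proof.* The state is diagonal in the occupation numbers. With $f_{il}=\langle\psi_i,f\psi_l\rangle$, the variance therefore equals

$$\operatorname{Var}\sum_if_{ii}n_i+\sum_{i\ne l}|f_{il}|^2\langle n_i\rangle+2\sum_{i<l}|f_{il}|^2\langle n_in_l\rangle .$$

In the first term $f$ can be replaced by its angular average, to which Lemma 1(iii) applies. Thus $c_i=f_{ii}-f_{00}$ satisfies $c_i^2\le\min(4,16k^2\varepsilon_i/a^2)$. By (5), the first term is at most $N(8+64Tk^2/a^2)$. The second term is at most $N$.

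By (4), the third term is at most $2T\sum_i\langle n_i\rangle\sum_{l>i}|f_{il}|^2/\varepsilon_l$. We split the inner sum in two.

- If $m_l\ne m_i$, we may subtract $f(0,0,x_3)$ from $f$. The difference is bounded by $kr$, and $\varepsilon_l\ge(\varepsilon_i+\Delta)/2$. By Bessel's inequality and Lemma 1(ii), these terms sum to at most $8k^2/a^2$.
- If $m_l=m_i$, we may subtract $f(0)$. The difference is bounded by $k|\mathbf x|$, and $\varepsilon_l\ge(\varepsilon_i+a)/2$ by Lemma 1(i). These terms sum to at most $16k^2/a^2$.

The third term is thus at most $48NTk^2/a^2$. ∎

*Proof of Theorem 2.* Over $N$-boson states with normalized density $\rho$, minimize the noninteracting free energy plus $\frac N2\int(w*\rho)\rho$. This functional is strictly convex and lower semicontinuous, with trace-norm compact sublevel sets. Its minimizer $\Gamma_0$ is unique, hence even and axially symmetric.

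By convexity, $\Gamma_0$ also minimizes the linearized functional. It is therefore the Gibbs state of $H_0=\sum_i(h_U)_i$, where $U=V+w*\rho$ is even and $a$-convex.

Completing the square gives $H=H_0+Q+\text{const}$, with

$$Q=\frac1{2N}\int\Big|\sum_ie^{i\mathbf k\cdot\mathbf x_i}-N\!\int e^{i\mathbf k\cdot\mathbf x}\rho(\mathbf x)\,d\mathbf x\Big|^2d\nu(\mathbf k)\ge0 .$$

The Peierls-Bogoliubov inequality yields

$$S(\Gamma|\Gamma_0)=-\beta\langle Q\rangle_\Gamma+\ln\frac{\operatorname{Tr}e^{-\beta H_0}}{\operatorname{Tr}e^{-\beta(H_0+Q)}}\le\beta\langle Q\rangle_{\Gamma_0}.$$

By self-consistency, $\langle Q\rangle_{\Gamma_0}$ is an integral of the variances in Lemma 2. This proves (9).

For any bounded self-adjoint $O$, the Gibbs variational principle now gives

$$\langle O\rangle_\Gamma\le S_*+\ln\operatorname{Tr}e^{\ln\Gamma_0+O}.\tag{13}$$

First take $O=sn_\phi$, where $n_\phi$ counts the particles in a normalized orbital $\phi\perp\psi_0$. For $0\le s\le\beta\Delta/2$, the tilted state is an ideal gas with ground state $\psi_0$ and gap at least $\Delta/2$. By (4), the $s$-derivative of the logarithm in (13) is at most $2T/\Delta$. At $s=\beta\Delta/2$ we obtain

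$$\langle n_\phi\rangle_\Gamma\le2(S_*+1)T/\Delta\le N\eta/2 .$$

This bounds the second eigenvalue of $\gamma$. Since $\gamma\ge0$, it also gives

$$\langle n_0\rangle_\Gamma\le N_0\le\langle n_0\rangle_\Gamma+N\eta/2 .$$

Next take $O=s(n_0-\langle n_0\rangle_{\Gamma_0})$ with $|s|\le\beta\Delta/2$. The tilted state is again an ideal gas with gap at least $\Delta/2$. By (5), its variance of $n_0$ is at most $2N\Lambda$, where $\Lambda=1+4T/\Delta$. The logarithm in (13) is therefore at most $s^2N\Lambda$.

If $\eta\le1$, the choice $s=\pm\sqrt\eta/\Lambda$ is allowed. It gives $|\langle n_0\rangle_\Gamma-\langle n_0\rangle_{\Gamma_0}|\le2N\sqrt\eta$, and (10) follows. For $\eta>1$, (10) is trivial. Finally, (11) follows from (10), (4) and Lemma 1(i). ∎

### 3.3 The condensate fraction at large particle number

We return to the trap (1) with fixed $\alpha$. Put $\Theta=N^{1/3}$, and let $N\to\infty$ with

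$$T=\tau\Theta,\qquad B/\Theta\to b\in[0,\infty),\qquad w(\mathbf x)=\Theta\,u(\mathbf x/\sqrt\Theta),\tag{14}$$

where $\tau>0$ and $u$ are fixed. At $B=0$ this is the scaling of [8]. The interaction and thermal energies per particle are then of the same order, and $\kappa=\|\operatorname{Hess}u(0)\|$ does not depend on $N$.

Let $\Phi(y)=2y/(1-e^{-2y})$, with $\Phi(0)=1$, and define

$$G(W)=\sum_{j\ge1}G_j(W),\qquad G_j(W)=\Big(\frac\tau{2\pi j}\Big)^{3/2}\Phi(jb/\tau)\,e^{-jW/\tau}.$$

This is the density of a homogeneous ideal gas in Landau levels [15], with chemical potential lying $W$ below the lowest level.

**Theorem 3.** *Let $\kappa<\lambda$. There is exactly one even, axially symmetric probability measure $\rho$ for which, with some $\mu\in\mathbb R$ and $g\ge0$,*

$$\rho=G(W)+g\,\delta_0,\qquad W=V+u*\rho-\mu\ge0,\qquad g\,W(0)=0 .\tag{15}$$

*In the limit (14), the interacting Gibbs state has $N_0/N\to g$.*

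*Proof.* For two solutions of (15), positivity of the Fourier transform of $u$ gives

$$0\le\int(W_1-W_2)\,d(\rho_1-\rho_2)=\int(W_1-W_2)\big(G(W_1)-G(W_2)\big)-g_1W_2(0)-g_2W_1(0).$$

Since $G$ is strictly decreasing, $W_1=W_2$. This proves uniqueness.

In the limit (14), $S_*$ is constant and $1/\Delta=O(\Theta)$. Hence $\eta=O(N^{-1/3})$, and it suffices to study $\Gamma_0$. Let $U_N$ be its potential, and put

$$W_N(\mathbf X)=\big[U_N(\sqrt\Theta\,\mathbf X)-U_N(0)\big]/\Theta .$$

These functions are even, and their Hessians lie between $a^2$ and a fixed constant. Along a subsequence, $W_N\to W_\infty$ locally uniformly, $q_1\to z\in[0,1]$, and $\langle n_0\rangle_{\Gamma_0}/N\to g$.

*Short cycles.* Comparison with two harmonic traps gives $E_0=U_N(0)+B+O(1)$. The Feynman-Kac-Itô formula [16] reads

$$e^{-t\varepsilon}(\mathbf x,\mathbf x)=\frac{e^{tE_0}}{(2\pi t)^{3/2}}\;\mathbb E\exp\Big[2itB\mathcal A-t\int_0^1U_N(\mathbf x+\sqrt t\,\ell_s)\,ds\Big].$$

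Here $\ell$ is a standard Brownian loop, and $\mathcal A$ is its signed area in the transverse plane. Lévy's formula is $\mathbb Ee^{2iy\mathcal A}=y/\sinh y$.

Take $t=j\beta$ and $\mathbf x=\sqrt\Theta\,\mathbf X$. In the variable $\mathbf X$, the loop has size $O(1/\Theta)$. Dominated convergence therefore gives, for fixed $j$,

$$N^{-1}\Theta^{3/2}\,e^{-j\beta\varepsilon}(\sqrt\Theta\,\mathbf X,\sqrt\Theta\,\mathbf X)\to G_j(W_\infty(\mathbf X)).$$

The bound $W_N\ge a^2|\mathbf X|^2/2$ and Jensen's inequality in $s$ supply a Gaussian majorant. The convergence thus also holds in $L^1$. In particular $p_1\to\infty$.

*Canonical weights.* Subtract the identities $n=\sum_jp_jZ_{n-j}/Z_n$ for consecutive $n$. All the resulting differences are nonnegative, so

$$0\le\frac{Z_{n-1}}{Z_n}-\frac{Z_{n-2}}{Z_{n-1}}\le\frac1{p_1}.$$

Hence $q_j\to z^j$ for each fixed $j$.

*Long cycles.* With $P=|\psi_0\rangle\langle\psi_0|$, the one-particle density matrix of $\Gamma_0$ is

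$$\langle n_0\rangle P+\sum_jq_j\,(e^{-j\beta\varepsilon}-P).$$

The $j$-th summand is positive, with trace at most $p_j-1$. Lemma 1(i) and the expansion leading to (6) give

$$\sum_{j>J}(p_j-1)\le CN/J+O(\Theta^2\ln\Theta),$$

with $C$ independent of $N$ and $J$. By (12), the rescaled density $\psi_0^2$ converges to $\delta_0$. The rescaled density of $\Gamma_0$ therefore converges weakly to the probability measure

$$\rho=\sum_jz^jG_j(W_\infty)+g\,\delta_0 .$$

It follows that $W_\infty=V+u*\rho-(u*\rho)(0)$.

If $z<1$, then $\langle n_0\rangle=\sum_jq_j\le q_1/(1-q_1)$ stays bounded, so $g=0$. Since $\rho$ has mass one, $z>0$. Thus $W=W_\infty-\tau\ln z$ solves (15). Uniqueness gives convergence of the full sequence. ∎

### 3.4 The BEC temperature in the rotating frame and in a synthetic field

Define

$$I(\tau,b)=\tau^3\sum_{j\ge1}\frac{\Phi(jb/\tau)}{j^3},\qquad D_\pm=(\alpha^2\pm\kappa)\sqrt{1\pm\kappa}.$$

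If $W$ is a quadratic form, then $\int G(W)=I/\sqrt{\det\operatorname{Hess}W}$. For the solution of (15), $\operatorname{Hess}W$ differs from $\operatorname{Hess}V$ by at most $\kappa$ in norm. Also $W(0)=0$ whenever $g>0$. For all $\kappa<\lambda$, this gives

$$1-I/D_-\le g\le\max(0,\,1-I/D_+).\tag{16}$$

**Theorem 4.** *In the parameter range $\kappa<\lambda/4$, there is $\tau_c(b,\alpha)\in(0,\infty)$ such that $g>0$ exactly when $\tau<\tau_c$. It satisfies $D_-\le I(\tau_c,b)\le D_+$.*

*Where it is positive, $g$ decreases strictly with $\tau$ and $b$, and increases strictly with $\alpha$. Likewise, $\tau_c$ decreases strictly with $b$ and increases strictly with $\alpha$. Finally,*

$$\lim_{b\to\infty}b\,\tau_c^2=\frac{3D_0}{\pi^2},\qquad D_0=\big(\alpha^2+\partial_1^2u(0)\big)\sqrt{1+\partial_3^2u(0)} .\tag{17}$$

*Proof.* Consider two parameter sets with $\tau'\ge\tau$, $b'\ge b$ and $\alpha'\le\alpha$, not all equal. We claim that

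$$W'(0)=0\quad\Longrightarrow\quad g>g' .\tag{18}$$

Suppose instead that $d=g'-g\ge0$. Put $v=u*\rho-(u*\rho)(0)$, and define $v'$ in the same way. Then $W=c+V+v$ with $c\ge0$, and $W'=V'+v'$. Let $G'$ denote $G$ at the primed parameters. Write $G'(W')-G(W)=Y+R$, where

$$Y=G'(V'+v')-G(c+V+v'),\qquad R=G(c+V+v')-G(c+V+v).$$

The function $G$ increases strictly with $\tau$ and $b$, and decreases strictly with $W$. So $Y$ is nonnegative and not identically zero.

Conservation of mass gives $\|Y\|_1+d=-\int R\le\|R\|_1$. In total variation, therefore,

$$\|\rho'-\rho\|\le\|Y\|_1+\|R\|_1+d\le2\|R\|_1 .$$

The function $v'-v$ is even and vanishes at the origin. Hence

$$|v'-v|\le\tfrac12\kappa|\mathbf X|^2\|\rho'-\rho\|\le\kappa|\mathbf X|^2\|R\|_1 .$$

For $0\le s\le1$, let $W_s=c+V+(1-s)v+sv'$. It satisfies $\mathbf X\cdot\nabla W_s\ge a^2|\mathbf X|^2$. At both endpoints $\int G(W_s)\le1$, since $G(W_1)\le G'(W')$. Convexity of $G$ extends this bound to all $s$. Integrating by parts in each $G_j$ gives

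$$a^2\int|\mathbf X|^2\,|\partial_WG(W_s)|\le-\int\mathbf X\cdot\nabla\big[G(W_s)\big]=3\int G(W_s)\le3 .$$

Since $R=\int_0^1\partial_WG(W_s)\,(v'-v)\,ds$, we obtain $\|R\|_1\le(3\kappa/a^2)\|R\|_1$. But $3\kappa<\lambda-\kappa=a^2$. Thus $R=0$, and then $Y=0$, a contradiction. This proves (18).

The solution of (15) depends continuously on the parameters. Indeed, the functions $W$ are locally precompact, and $G(W)\le G(a^2|\mathbf X|^2/2)$ gives an integrable majorant. Every limit therefore solves (15), and uniqueness identifies it.

Set $\tau_c=\sup\{\tau:g>0\}$. It is positive and finite by (16), which also gives the bounds on $I(\tau_c,b)$. By (18), $g>0$ below $\tau_c$, and $g$ has the stated monotonicity. By continuity, $g=0$ and $W(0)=0$ at $\tau_c$. Applying (18) with $\tau=\tau'=\tau_c(b',\alpha')$ gives $\tau_c(b,\alpha)>\tau_c(b',\alpha')$.

It remains to prove (17). From $2y\le\Phi(y)\le1+2y$,

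$$\frac{\pi^2}3b\tau^2\le I(\tau,b)\le\frac{\pi^2}3b\tau^2+\zeta(3)\tau^3 .$$

Hence $\tau_c\to0$ as $b\to\infty$. At $\tau_c$, for each $\delta>0$, the mass of $G(a^2|\mathbf X|^2/2)$ outside $|\mathbf X|\le\delta$ is at most $2^{3/2}a^{-3}D_+e^{-a^2\delta^2/4\tau_c}$. Thus $\rho\to\delta_0$, and $\operatorname{Hess}W\to\operatorname{Hess}(V+u)$ uniformly.

Compare $W$ with quadratic forms on $|\mathbf X|\le\delta$, let $b\to\infty$, and then let $\delta\to0$. This gives $1=\int G(W)=(1+o(1))\,I/D_0$, which implies (17). ∎

We can now compare the two ways of spinning the interacting gas. Its BEC temperature is $T_C=\tau_cN^{1/3}$.

- **Rotating frame.** For fixed $\Omega>0$, we have $b=0$ and $\alpha^2=\sigma^2-\Omega^2$. Within the range of Theorem 4, $T_C$ is lowered by a finite factor that depends strictly monotonically on $\Omega$.
- **Synthetic field.** The same frequency $B=\Omega$, and indeed any $B\ll N^{1/3}$, leaves $T_C$ unchanged to leading order. A finite reduction occurs for every $b>0$. Taking $N\to\infty$ first and then $b\to\infty$,

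$$T_C\simeq\Big(\frac{3D_0N}{\pi^2B}\Big)^{1/2}.$$

The fields required in the two settings thus differ by a factor of order $N^{1/3}$.

### 3.5 Comparison with other improvements to the semi-classical approximation

Earlier improvements for these gases use a modified density of states [17], finite-size expansions [18], numerical path integrals [19], or truncated sums [6]. Theorem 1 turns the trends observed in [6] into strict inequalities for all parameters. Its main input is the log-concavity in [10], where monotonicity of the condensate in the temperature was also proved.

The closest result for interacting gases is that of Deuchert and Seiringer [8]. We take from it the scaling, the convexity condition $\kappa<\lambda$, and the idea of comparing with a Hartree state. They treat $B=0$ in an isotropic trap, without assuming axial symmetry of the interaction. They obtain a unique critical temperature for sufficiently small coupling.

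Their free-energy error is $O(N^{2/3})$ in our units. For $b>0$ this equals the cost $N\Delta$ of emptying the condensate, so an estimate of that accuracy cannot detect BEC. Lemma 2 instead gives the accuracy $TS_*=O(N^{1/3})$, independently of the field. Equation (15) is a bosonic, positive-temperature counterpart of magnetic Thomas-Fermi theory for fermions [20].

## 4. Conclusions

For the ideal gas, the rotating frame suppresses the condensate more than an equal synthetic field, at every particle number and temperature. The BEC temperature stays positive at every synthetic field, and the diamagnetism increases strictly on cooling.

For mean-field interactions with $\kappa<\lambda$, we have bounded the condensate at all fields and found its limiting fraction when $B$ is at most of order $T$. For $\kappa<\lambda/4$ there is a single transition. Its temperature is strictly monotone in field and rotation, and obeys the strong-field law (17).

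The proofs use axial symmetry and convexity of the effective potential. They do not cover contact interactions, or repulsion strong enough to flatten the trap. Monotonicity of the magnetization is proved only for the ideal gas.
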